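\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\du}{\delta u}
\newcommand{\dt}{\delta\theta}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A short proof of existence and uniqueness\\
for the Boussinesq system with data in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the existence, uniqueness and global well-posedness
theorems of Danchin and Paicu for the viscous Boussinesq system without thermal
diffusion in dimension $N\geq3$. Existence follows from an explicit delayed
scheme, Ascoli's theorem and H\"older's inequality. Uniqueness is obtained
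without estimates with loss of regularity: we truncate the velocity at a single
frequency, apply Gronwall's lemma, and let that frequency tend to infinity.
\end{abstract}

\section{Introduction and main results}

We consider the Cauchy problem in $\R^N$, $N\geq3$, for the Boussinesq system
\begin{equation}\label{B}
\begin{cases}
\partial_t\theta+\dv(\theta u)=0,\\
\partial_tu+\dv(u\otimes u)-\nu\Delta u+\nabla\Pi=\theta e_N,\\
\dv u=0,
\end{cases}
\qquad(\theta,u)|_{t=0}=(\theta_0,u_0).
\end{equation}
It describes a fluid with velocity $u$, pressure $\Pi$ and viscosity $\nu>0$,
pushed in the vertical direction $e_N$ by a temperature $\theta$ that it carries
along. Solutions are meant in the sense of distributions. The natural scaling
of the data,
$(\theta_0,u_0)\mapsto(\lambda^3\theta_0(\lambda\,\cdot),\lambda u_0(\lambda\,\cdot))$,
preserves the norm of $Y\times L^{N,\infty}$, where
$$
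Y:=L^1\ \text{ if }N=3,\qquad Y:=L^{N/3,\infty}\ \text{ if }N\geq4.
$$

Danchin and Paicu \cite{DP} proved the three theorems below (Theorems 2, 3 and 4
of their paper). Our purpose is to simplify the proofs. The function spaces are
recalled in Section~\ref{s:tools}. The first result concerns existence.

\begin{theo}\label{th:ex}
There is $c=c(N)>0$ with the following property. Let $\frac N{N-1}<p<\infty$,
$\theta_0\in Y\cap L^{p,\infty}$ and $u_0\in L^{N,\infty}$, with $\dv u_0=0$ and
\begin{equation}\label{small}
\|u_0\|_{L^{N,\infty}}+\nu^{-1}\|\theta_0\|_Y\leq c\nu.
\end{equation}
Then \eqref{B} has a global solution with
$\theta\in L^\infty(\R_+;Y\cap L^{p,\infty})$ and
$u\in L^\infty(\R_+;L^{N,\infty})$.
\end{theo}

The condition on $p$ covers the three cases listed in \cite{DP}: $p>3/2$ if
$N=3$, $p>4/3$ if $N=4$, and $p\geq N/3$ if $N\geq5$. The second result gives
uniqueness for velocities that need not be integrable in time with Lipschitz
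values.

\begin{theo}\label{th:un}
For $1\leq p<2N$ there is $c=c(N,p)>0$ such that two solutions of \eqref{B} with
the same data coincide on $[0,T]$ whenever
\begin{equation}\label{class}
\theta_i\in L^\infty_T(\dot B^{\frac Np-1}_{p,\infty}),\qquad
u_i\in L^\infty_T(\dot B^{\frac Np-1}_{p,\infty})\cap
\widetilde L^1_T(\dot B^{\frac Np+1}_{p,\infty})\qquad(i=1,2)
\end{equation}
and
\begin{equation}\label{small2}
\|u_1\|_{\widetilde L^1_T(\dot B^{N/p+1}_{p,\infty})}
+\nu^{-1}\|u_2\|_{L^\infty_T(\dot B^{N/p-1}_{p,\infty})}\leq c.
\end{equation}
\end{theo}

The third result is global well-posedness.

\begin{theo}\label{th:gwp}
For data as in Theorem~\ref{th:ex} with $p=N$, system \eqref{B} has exactly one
global solution such that
\begin{equation}\label{class3}
\theta\in L^\infty(\R_+;Y),\qquad
u\in L^\infty(\R_+;L^{N,\infty})\cap
\widetilde L^1_{loc}(\R_+;\dot B^{\frac Nq+1}_{q,\infty})\quad\text{for all }q>N.
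\end{equation}
\end{theo}

\begin{rem}
Two misprints have been corrected. The factor $\nu^{-1}$ in \eqref{small} is
missing from \cite[Theorem~2]{DP}. It is dictated by scaling, and is present in
\cite[Theorem~1]{DP}, on which the proof there rests. In \cite[Theorem~4]{DP},
the space $L^1(\R_+;L^1)$ should read $L^\infty(\R_+;L^1)$, since the $L^1$ norm
of $\theta$ is conserved. We do not discuss the complement
\cite[Theorem~5]{DP}, which treats Lipschitz velocities for $p=2N$.
\end{rem}

In \cite{DP}, existence is derived from the global theory of smoother solutions
in \cite{DP2}. The limit is taken by splitting the velocity into three parts,
each in its own Besov space, and using paraproducts. Here the approximate
solutions are given by explicit formulas, with the original data. One splitting
of the Duhamel integral gives both the uniform bound and compactness in
$L^1_{loc}$. This suffices, because $p>\frac N{N-1}$ is just the H\"older
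condition $\frac1p+\frac1N<1$ for the product $\theta u$. No Besov space enters
the proof of Theorem~\ref{th:ex}.

Uniqueness rests in \cite{DP} on estimates with loss of regularity, in the line
of \cite{BC}, for transport-diffusion equations and for the Stokes system with
convection. These involve weights depending on time, frequency and the solution,
a nonlinear Bernstein inequality, and product laws adapted to the weights. We
replace all of this by the following observation. Let $v$ be the part of $u_1$
with frequencies below $2^J$. Transport by $v$ amplifies errors by at most
$e^{CcJ}$, while $u_1-v$ contributes a source of size $2^{-J}$. In a fixed norm,
the difference of two solutions is therefore $O(2^{-J}e^{CcJ})$ for every $J$,
and so it vanishes.

Several ingredients are borrowed. The $L^{N,\infty}$ estimate of the Duhamel
integral and its proof are due to Meyer \cite{M}, and the corresponding estimate
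for the buoyancy term is in \cite{DP2}. Retarded mollification comes from
\cite{CKN}; see \cite{LZ} for its use in a Boussinesq system. Sending a parameter
to infinity after Gronwall's lemma is Yudovich's idea \cite{Y}, and related
arguments with frequency cut-offs appear in \cite{CL,V}. The product and
commutator bounds that we prove are special cases of classical ones
\cite[Chapter~2]{BCD}. The closest earlier simplification known to us is that of
Larios, Lunasin and Titi \cite{LLT}, who prove uniqueness without paraproducts
on the two-dimensional torus for $(\theta_0,u_0)\in L^2\times H^1$. The
uniqueness theorems of \cite{BH,BM} require thermal diffusion. We know of no
proof of the three theorems above other than the original one.

Section~\ref{s:tools} contains four short lemmas. Existence is proved in
Section~\ref{s:ex} and Theorem~\ref{th:un} in Section~\ref{s:un}. Combining the
two, as in \cite{DP}, gives Theorem~\ref{th:gwp} with uniqueness among the
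solutions to which Theorem~\ref{th:un} applies. However, \eqref{class3} includes
neither a smallness condition nor the regularity of $\theta$ required in
\eqref{class}. The appendix deals with this point, which is not discussed in
\cite{DP}, and is used for nothing else.

\section{Tools and functional spaces}\label{s:tools}

Replacing $(\theta,u)$ by $(\nu^{-2}\theta,\nu^{-1}u)(t/\nu,x)$, we assume from
now on that $\nu=1$. Constants $C$ depend only on $N$ and on the exponents
involved.

Let $\cP$ be the Leray projector. In all the classes above, each term of the
velocity equation belongs, after mollification, to some $L^q$ with
$1<q<\infty$. We may thus apply $\cP$. Hence $\nabla\Pi$ is determined by
$(\theta,u)$, and the velocity equation is equivalent to
$$
u=e^{t\Delta}u_0+\cD\bigl(\theta e_N-\dv(u\otimes u)\bigr),\qquad
\cD g(t):=\int_0^te^{s\Delta}\cP g(t-s)\,ds.
$$
We always use the representatives of $\theta$ and $u$ that are continuous in
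time with values in distributions.

\subsection{Lorentz spaces}

For $1<r<\infty$, we equip the weak Lebesgue space $L^{r,\infty}$ with the norm
$$
\|f\|_{L^{r,\infty}}:=\sup_{0<|E|<\infty}|E|^{\frac1r-1}\int_E|f|,
$$
which is equivalent to $\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/r}$. If
$k\in L^m$ for all $1<m\leq\infty$, then
\begin{equation}\label{young}
\|\lambda^Nk(\lambda\,\cdot)*f\|_{L^q}
\leq C_k\lambda^{\frac Nr-\frac Nq}\|f\|_{L^{r,\infty}}
\qquad(r<q\leq\infty,\ \lambda>0).
\end{equation}
For $\lambda=1$ this follows from Young's inequality and the embedding
$L^{r,\infty}\hookrightarrow L^{r_0}+L^{r_1}$, with $1<r_0<r<r_1<q$. Scaling
gives the general case. The inequality also holds for $r=1$, with the $L^1$
norm on the right.

\subsection{Besov spaces}

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\leq3/4$ and to $0$ for
$|\xi|\geq4/3$. Put $S_j=\chi(2^{-j}D)$ and $\dot\Delta_j=S_{j+1}-S_j$ for
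$j\in\Z$. The homogeneous spaces consist, as usual, of distributions with
$S_jf\to0$ as $j\to-\infty$, and have the norms
$$
\|f\|_{\dot B^s_{p,\infty}}=\sup_{j\in\Z}2^{js}\|\dot\Delta_jf\|_{L^p},\qquad
\|f\|_{\widetilde L^1_T(\dot B^s_{p,\infty})}
=\sup_{j\in\Z}2^{js}\int_0^T\|\dot\Delta_jf\|_{L^p}\,dt.
$$
Bernstein's inequality states that
$\|\nabla^mf\|_{L^q}\leq C2^{j(m+N/p-N/q)}\|f\|_{L^p}$ if $p\leq q$ and $f$ has
spectrum in a ball of radius $C2^j$ about the origin. It shows that the spaces
in \eqref{class} increase with $p$. So we only need Besov spaces with
$$
N<p<2N,\qquad\text{that is,}\qquad a:=N/p\in(\tfrac12,1).
$$
For such a $p$ we abbreviate
$$
Z:=\dot B^{a-1}_{p,\infty},\qquad
[u]_T:=\|u\|_{\widetilde L^1_T(\dot B^{a+1}_{p,\infty})},\qquad
\|f\|_{B^s}:=\sum_{j\geq-1}2^{js}\|\Delta_jf\|_{L^p},
$$
where $\Delta_{-1}=S_0$ and $\Delta_j=\dot\Delta_j$ for $j\geq0$. By
\eqref{young} and Bernstein's inequality,
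$L^{N,\infty}\hookrightarrow Z\hookrightarrow\dot B^{-1}_{\infty,\infty}$ and
$B^a\hookrightarrow L^\infty\cap B^{1/2}$. Since $a<1$, we also have
\begin{equation}\label{low}
\|S_jg\|_{L^p}\leq C2^{j(1-a)}\|g\|_Z,
\end{equation}
and in particular $Z\hookrightarrow B^{-3/2}$.

\begin{lem}\label{l:split}
If $T\leq1$ and $\|u\|_{L^\infty_T(Z)}+[u]_T\leq A$, then for all $J\geq1$,
$$
\int_0^T\|S_Ju\|_{B^{1+a}}\,dt\leq CAJ,\qquad
\int_0^T\|u-S_Ju\|_{B^a}\,dt\leq CA2^{-J}.
$$
\end{lem}

\begin{proof}
We have $\int_0^T\|\Delta_ju\|_{L^p}\,dt\leq CA2^{-j(1+a)}$ for all $j\geq-1$,
by \eqref{low} when $j=-1$. Only the indices $j\leq J$ contribute to the first
norm, and only $j\geq J-1$ to the second.
\end{proof}

\subsection{Product and commutator in Besov spaces}

\begin{lem}\label{l:prod}
The product $fg=\sum_k(\Delta_kf)g$ satisfies
\begin{equation}\label{prod}
\|fg\|_{B^{-1/2}}\leq C\|f\|_{B^{1/2}}\|g\|_Z.
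\end{equation}
If $v$ is a vector field with bounded spectrum and
$R_j(v,g):=v\cdot\nabla\Delta_jg-\Delta_j\dv(gv)$, then
\begin{equation}\label{comm}
\sum_{j\geq-1}2^{-3j/2}\|R_j(v,g)\|_{L^p}\leq C\|v\|_{B^{1+a}}\|g\|_{B^{-3/2}}.
\end{equation}
\end{lem}

\begin{proof}
Write $f_k=\Delta_kf$, and likewise for $v$ and $g$. Comparing spectra gives
$\Delta_j(f_kg)=\Delta_j(f_kS_{\max(j,k)+3}\,g)$. If $k\leq j$, use
$\|f_k\|_{L^\infty}\leq C2^{ka}\|f_k\|_{L^p}$. If $j<k$, use that $\Delta_j$
maps $L^{p/2}$ to $L^p$ with norm at most $C2^{ja}$. In both cases \eqref{low}
yields
$$
\|\Delta_j(f_kg)\|_{L^p}\leq C2^{a\min(j,k)+(1-a)\max(j,k)}\|f_k\|_{L^p}\|g\|_Z.
$$
The exponent equals $\frac{j+k}2-(a-\frac12)|j-k|$. Multiplying by $2^{-j/2}$
and summing over $j$ and $k$ proves \eqref{prod}.

By bilinearity, \eqref{comm} follows from
\begin{equation}\label{block}
\sum_{j\geq-1}2^{-3j/2}\|R_j(v_k,g_l)\|_{L^p}
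\leq C2^{k(1+a)}2^{-3l/2}\|v_k\|_{L^p}\|g_l\|_{L^p}.
\end{equation}
If $h_j$ is the kernel of $\Delta_j$, then
$$
R_j(v_k,g_l)(x)=\int\nabla h_j(x-y)\cdot\bigl(v_k(x)-v_k(y)\bigr)g_l(y)\,dy.
$$
Its $L^p$ norm is at most
$C\|\nabla v_k\|_{L^\infty}\|g_l\|_{L^p}\leq C2^{k(1+a)}\|v_k\|_{L^p}\|g_l\|_{L^p}$,
which settles the terms $j\geq l-3$ in \eqref{block}. For $j\leq l-4$ we have
$R_j(v_k,g_l)=-\Delta_j\dv(g_lv_k)$. This vanishes unless $k\geq l-2$, and its
$L^p$ norm is at most $C2^{j(1+a)}\|v_k\|_{L^p}\|g_l\|_{L^p}$. Finally,
$\sum_{j\leq l}2^{j(a-1/2)}\leq C2^{l(a-1/2)}\leq C2^{k(1+a)}2^{-3l/2}$ when
$k\geq l-2$.
\end{proof}

\subsection{Estimates for the Stokes equations}

The next lemma is the only one needed for Theorem~\ref{th:ex}.

\begin{lem}\label{l:meyer}
Let $z=\cD(f+\dv F)$, where $\|f(t)\|_Y+\|F(t)\|_{L^{N/2,\infty}}\leq A$ for
almost all $t$. Then $\|z(t)\|_{L^{N,\infty}}\leq CA$ for all $t$. For fixed
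$A$, the set of all such $z$ is relatively compact in
$L^1_{loc}([0,\infty)\times\R^N)$.
\end{lem}

\begin{proof}
The kernel of $\nabla^me^\Delta\cP$ lies in $L^r$ for all $1<r\leq\infty$. So
\eqref{young} gives, for $g=f+\dv F$,
\begin{equation}\label{oseen}
\|\nabla^me^{s\Delta}\cP g(t)\|_{L^q}\leq CAs^{\frac N{2q}-\frac{m+3}2}
\qquad(N/2<q\leq\infty,\ m=0,1,2).
\end{equation}
Write $z=z_\tau+z^\tau$, according as $s<\tau$ or $s>\tau$ in the integral
defining $\cD$. Then
$$
\|z_\tau(t)\|_{L^{2N/3}}\leq CA\tau^{1/4},\qquad
\|z^\tau(t)\|_{L^\infty}\leq CA\tau^{-1/2}.
$$
Given $\lambda>0$, choose $\tau$ so that $CA\tau^{-1/2}=\lambda/2$. Chebyshev's
inequality gives the first claim:
$$
|\{|z(t)|>\lambda\}|\leq(2CA\tau^{1/4}/\lambda)^{2N/3}=(2CA/\lambda)^N.
$$
Next, $\partial_tz^\tau=\Delta z^\tau+1_{t>\tau}\,e^{\tau\Delta}\cP g(t-\tau)$.
By \eqref{oseen}, for fixed $\tau$ the functions $z^\tau$ are uniformly bounded
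and uniformly Lipschitz in $(t,x)$. Since $z_\tau$ tends to $0$ in $L^1_{loc}$
as $\tau\to0$, uniformly in $(f,F)$, Ascoli's theorem gives the second claim.
\end{proof}

\begin{lem}\label{l:heat}
For $t\leq1$ we have
\begin{equation}\label{heat1}
\int_0^t\|\cD g\|_{B^{1/2}}\,ds\leq C\int_0^t\|g\|_{B^{-3/2}}\,ds.
\end{equation}
If $u=e^{t\Delta}u_0+\cD(\theta e_N-\dv(v\otimes v))$, with
$v\in L^\infty_T(Z)$ and $[v]_T<\infty$, then
\begin{equation}\label{heat2}
\|u\|_{L^\infty_T(Z)}+[u]_T\leq C_N\Bigl(\|u_0\|_Z+T\|\theta\|_{L^\infty_T(Z)}
+\|v\|_{L^\infty_T(\dot B^{-1}_{\infty,\infty})}[v]_T\Bigr),
\end{equation}
where $C_N$ depends only on $N$.
\end{lem}

\begin{proof}
On functions with spectrum in the annulus of $\dot\Delta_j$, the operators $\cP$
and $e^{t\Delta}$ have $L^p$ norms at most $C$ and $Ce^{-\kappa4^jt}$, with $C$
and $\kappa>0$ depending only on $N$ \cite[Lemmas 2.2 and 2.4]{BCD}. Thus
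$u=e^{t\Delta}u_0+\cD g$ satisfies
\begin{equation}\label{heatj}
\|\dot\Delta_ju\|_{L^\infty_T(L^p)}+4^j\|\dot\Delta_ju\|_{L^1_T(L^p)}
\leq C\bigl(\|\dot\Delta_ju_0\|_{L^p}+\|\dot\Delta_jg\|_{L^1_T(L^p)}\bigr).
\end{equation}
To get \eqref{heat1}, sum over $j\geq0$ with weights $2^{-3j/2}$, and use the
boundedness of $e^{t\Delta}\cP$ on $L^p$ for the block $\Delta_{-1}$.

In the telescoping sum
$v\otimes v=\sum_{k\in\Z}(\dot\Delta_kv\otimes S_{k+1}v+S_kv\otimes\dot\Delta_kv)$,
only the terms $k\geq j-2$ contribute to $\dot\Delta_j(v\otimes v)$. As
$\|S_kv\|_{L^\infty}\leq2^k\|v\|_{\dot B^{-1}_{\infty,\infty}}$, we obtain
$$
\|\dot\Delta_j\dv(v\otimes v)\|_{L^1_T(L^p)}
\leq C2^j\|v\|_{L^\infty_T(\dot B^{-1}_{\infty,\infty})}[v]_T\sum_{k\geq j-2}2^{-ka}.
$$
The sum is at most $C2^{-ja}$, uniformly for $a\in(\frac12,1)$. Multiplying
\eqref{heatj} by $2^{j(a-1)}$ gives \eqref{heat2}.
\end{proof}

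\section{Existence of global solutions}\label{s:ex}

\subsection{Proof of Theorem \ref{th:ex}}

Let $(\eta_n)$ be standard nonnegative mollifiers on $\R^N$. With the convention
that $u^n(t)=0$ for $t<0$, define
\begin{equation}\label{scheme}
\begin{cases}
v^n(t)=\eta_n*u^n(t-\frac1n),\\
\partial_t\theta^n+\dv(\theta^nv^n)=0,\qquad\theta^n(0)=\theta_0,\\
u^n=e^{t\Delta}u_0+\cD\bigl(\theta^ne_N-\dv(v^n\otimes v^n)\bigr).
\end{cases}
\end{equation}
Suppose that $u^n$ is known and bounded in $L^{N,\infty}$ for $t<k/n$. For
$t<(k+1)/n$, the field $v^n$ is then known, divergence free, and bounded
together with each of its space derivatives. The second line defines
$\theta^n(t)$ as the composition of $\theta_0$ with a measure-preserving map, so
its norms in $Y$ and $L^{p,\infty}$ are those of $\theta_0$. The third line now
defines $u^n$ for $t<(k+1)/n$.

Set $\varepsilon=\|u_0\|_{L^{N,\infty}}+\|\theta_0\|_Y$ and
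$A_k=\sup_{t<k/n}\|u^n(t)\|_{L^{N,\infty}}$. Lemma~\ref{l:meyer} gives
$$
A_0=0,\qquad A_{k+1}\leq C_0(\varepsilon+A_k^2),\qquad C_0=C_0(N).
$$
If $4C_0^2\varepsilon\leq1$, then $A_k\leq2C_0\varepsilon$ for all $k$ and $n$.

By the same lemma, a subsequence of $(u^n)$ converges in
$L^1_{loc}([0,\infty)\times\R^N)$ to some $u$. Then $v^n\to u$ in $L^1_{loc}$
too, and hence in $L^r_{loc}$ for every $r<N$, by the uniform bound. Extracting
again, $\theta^n\rightharpoonup\theta$ weakly-$*$ in
$L^\infty(\R_+;L^{p,\infty})$.

The hypothesis on $p$ says that $p'<N$. Fix $r$ with $\max(2,p')<r<N$. Then
$r'<p$, so $\theta^n\rightharpoonup\theta$ in $L^{r'}_{loc}$. Therefore
$$
\theta^nv^n\rightharpoonup\theta u\quad\text{and}\quad
v^n\otimes v^n\to u\otimes u\qquad\text{in }L^1_{loc}([0,\infty)\times\R^N).
$$
The second convergence also holds weakly-$*$ in
$L^\infty(\R_+;L^{N/2,\infty})$. As the Riesz transforms are weak-$*$ continuous
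on $L^{p,\infty}$ and $L^{N/2,\infty}$, we can pass to the limit in the weak form
of \eqref{scheme}, initial data included. Thus $(\theta,u)$ solves \eqref{B}. By
lower semicontinuity,
\begin{equation}\label{bounds}
\|u(t)\|_{L^{N,\infty}}\leq2C_0\varepsilon,\qquad
\|\theta(t)\|_Y\leq\|\theta_0\|_Y,\qquad
\|\theta(t)\|_{L^{p,\infty}}\leq\|\theta_0\|_{L^{p,\infty}}.
\end{equation}
This proves Theorem~\ref{th:ex}.\qed

\subsection{The regularity stated in Theorem \ref{th:gwp}}\label{ss:reg}

Assume that $\theta_0\in L^{N,\infty}$, and take any $q\in(N,2N)$ as the
Lebesgue exponent in $Z$ and $[\,\cdot\,]_T$. We have
$[v^n]_T\leq[u^n]_{(T-1/n)_+}$ and
$\|v^n(t)\|_{\dot B^{-1}_{\infty,\infty}}\leq C(N)\varepsilon$. If the constant
$c$ in \eqref{small} is small enough, in terms of $N$ only, \eqref{heat2} gives
$$
[u^n]_T\leq C\bigl(\varepsilon+T\|\theta_0\|_{L^{N,\infty}}\bigr)
+\tfrac12[u^n]_{(T-1/n)_+}.
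$$
By induction on the time steps, $[u^n]_T$ is finite and at most
$2C(\varepsilon+T\|\theta_0\|_{L^{N,\infty}})$. The bound passes to $u$ by lower
semicontinuity. This proves \eqref{class3} for $q<2N$, and hence for all $q>N$.

Now take $q=3N/2$ and apply \eqref{heat2} with $v=u$, starting from any time
$t_0\geq0$. Absorbing the last term and using \eqref{bounds}, we find
$T_0\in(0,1]$, independent of $t_0$, such that
\begin{equation}\label{uniform}
\|u\|_{L^\infty(\R_+;L^{N,\infty})}+[u(t_0+\cdot)]_{T_0}\leq C(N)\,c.
\end{equation}

\section{Uniqueness}\label{s:un}

As explained in Section~\ref{s:tools}, we may assume that $N<p<2N$. Consider two
solutions in the class \eqref{class} with the same data. Lemma~\ref{l:split}
shows that $u_i\in L^1_T(B^{1/2})$, so all the products below are defined by
\eqref{prod}. The differences $\dt=\theta_2-\theta_1$ and $\du=u_2-u_1$ satisfy
\begin{gather}
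\partial_t\dt+\dv(\dt\,u_1)=-\dv(\theta_2\,\du),\qquad\dt(0)=0,\label{eqt}\\
\du=\cD\bigl(\dt\,e_N-\dv(u_2\otimes\du+\du\otimes u_1)\bigr).\label{equ}
\end{gather}

\subsection{The case of two small velocities}

\begin{pro}\label{p:core}
There is $c_0=c_0(N,p)\in(0,1]$ such that the two solutions coincide on $[0,T]$
if $T\leq1$ and
$\|u_1\|_{L^\infty_T(Z)}+\|u_2\|_{L^\infty_T(Z)}+[u_1]_T\leq c_0$.
\end{pro}

\begin{proof}
Put $M=\|\theta_1\|_{L^\infty_T(Z)}+\|\theta_2\|_{L^\infty_T(Z)}$ and
$E(t)=\|\dt(t)\|_{B^{-3/2}}$, so that $E\leq CM$. From \eqref{equ},
\eqref{heat1} and \eqref{prod},
$$
\int_0^t\|\du\|_{B^{1/2}}\,ds\leq C\int_0^tE\,ds+Cc_0\int_0^t\|\du\|_{B^{1/2}}\,ds.
$$
The last integral is finite. Hence, for small $c_0$,
\begin{equation}\label{vel}
\int_0^t\|\du\|_{B^{1/2}}\,ds\leq C\int_0^tE\,ds.
\end{equation}

Fix $J\geq1$ and let $v=S_Ju_1$. Applying $\Delta_j$ to \eqref{eqt} gives
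$$
(\partial_t+v\cdot\nabla)\Delta_j\dt
=R_j(v,\dt)-\Delta_j\dv\bigl(\theta_2\,\du+\dt\,(u_1-v)\bigr).
$$
The field $v$ is Lipschitz in $x$ and its flow preserves measure. So
$\|\Delta_j\dt(t)\|_{L^p}$ is at most the $L^1(0,t;L^p)$ norm of the right-hand
side. Multiply by $2^{-3j/2}$, sum over $j$ and use Lemma~\ref{l:prod}:
$$
E(t)\leq C\int_0^t\Bigl(\|v\|_{B^{1+a}}E+M\|\du\|_{B^{1/2}}
+M\|u_1-v\|_{B^{1/2}}\Bigr)ds.
$$
By \eqref{vel} and the second bound of Lemma~\ref{l:split},
$$
E(t)\leq CM2^{-J}+C\int_0^t\bigl(\|v\|_{B^{1+a}}+M\bigr)E\,ds.
$$
Gronwall's lemma and the first bound of Lemma~\ref{l:split} now give
$$
E(t)\leq CMe^{CM}\,2^{-J}e^{Cc_0J}.
$$
Neither $E$ nor $C$ depends on $J$. If $Cc_0<\log2$, letting $J\to\infty$ shows
that $\dt=0$. Then $\du=0$ by \eqref{vel}.
\end{proof}

\subsection{Proof of Theorem \ref{th:un}}

Let $[0,t_0]$ be the largest interval on which the solutions agree; it is closed
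by weak continuity. Suppose that $t_0<T$, and take $t_0$ as the new origin of
time. Then $\|u_1(0)\|_Z=\|u_2(0)\|_Z\leq c$. Inequality \eqref{heat2} with
$u=v=u_1$ gives, for $0<\tau\leq T-t_0$,
$$
\|u_1\|_{L^\infty_\tau(Z)}\leq C\bigl(c+\tau\|\theta_1\|_{L^\infty_\tau(Z)}
+c\,\|u_1\|_{L^\infty_\tau(Z)}\bigr).
$$
If $Cc\leq1/2$ and $\tau$ is small, it follows that
$\|u_1\|_{L^\infty_\tau(Z)}\leq4Cc$. Provided $(4C+1)c\leq c_0$,
Proposition~\ref{p:core} applies on $[0,\tau]$. This contradicts the definition
of $t_0$.\qed

\subsection{Proof of Theorem \ref{th:gwp}}

A solution in the class \eqref{class3} was constructed in Section~\ref{s:ex}. By
\eqref{bounds} and \eqref{uniform}, it can play the role of either solution in
Theorem~\ref{th:un}, with $p=3N/2$, on each interval of length $T_0$. It
therefore equals any other solution in \eqref{class3} whose temperature is
bounded in $L^{N,\infty}$ and whose velocity is small in one of the two norms of
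\eqref{small2}. In the appendix, Lemma~\ref{l:flow} shows that the first
condition is automatic, and Proposition~\ref{p:large} that the second is
unnecessary.\qed

\section{Appendix: comparison with a large solution}

Take $p=3N/2$, so that $a=2/3$, and let $T\leq1$. Constants $K$ may depend on the
solutions and on test functions, but never on $J$. Any velocity in the class
\eqref{class3} satisfies
$\|\Delta_ju\|_{L^\infty_T(L^p)}\leq K2^{j/3}$ and
$\|\Delta_ju\|_{L^1_T(L^p)}\leq K2^{-5j/3}$, and hence
$\|\Delta_ju\|_{L^4_T(L^p)}\leq K2^{-j/6}$. Summing over $j\geq-1$ gives
\begin{equation}\label{reg}
u\in L^1_T(L^\infty\cap W^{1,p})\cap L^4_T(L^p).
\end{equation}

We use the following result of DiPerna and Lions \cite{DL}. A divergence-free
field $u\in L^1_T(L^\infty\cap W^{1,1}_{loc})$ has a measure-preserving flow
$X(t,s,\cdot)$ from time $s$ to time $t$, defined almost everywhere, which has
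the group property and is continuous in time with values in $L^1_{loc}$. If
divergence-free fields in $L^1_T(W^{1,\infty})$ tend to $u$ in
$L^1_T(L^\infty)$, their flows tend to $X(t,s,\cdot)$ locally in measure. The
next lemma is proved by the classical duality method; see \cite{CC} for related
results on locally integrable solutions.

\begin{lem}\label{l:flow}
Let $u$ be divergence free and as in \eqref{class3}. If
$\theta\in L^\infty_T(L^1_{loc})$ solves $\partial_t\theta+\dv(\theta u)=0$ with
datum $\theta_0\in L^1_{loc}$, then $\theta(t)=\theta_0\circ X(0,t,\cdot)$. In
particular $\|\theta(t)\|_{L^{N,\infty}}=\|\theta_0\|_{L^{N,\infty}}$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:split}, the measures
$\mu_J=J^{-1}\|\nabla S_Ju(t)\|_{L^\infty}\,dt$ have bounded mass on $[0,T]$.
Along a subsequence they converge weakly to a finite measure $\mu$. Remove from
$(0,T)$ the finitely many atoms of $\mu$ of mass at least $1/2$, and let $I$ be
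one of the remaining open intervals. Each point of $I$ has a neighbourhood $V$
which is a closed interval with $\mu(V)<1/2$. Then $\mu_J(V)<1/2$ for large $J$
in the subsequence.

Let $s<t$ be times in $V$ at which $\theta$ is locally integrable, let $X_J$ be
the flow of $S_Ju$, and let $\phi\in C_c^\infty$. The functions
$\phi_J(\tau,x)=\phi(X_J(t,\tau,x))$ are transported by $S_Ju$ and are supported
in a fixed ball. They satisfy $|\nabla\phi_J|\leq Ke^{J/2}$ for $\tau\in V$.
Testing the equation with $\phi_J$ and using Lemma~\ref{l:split},
$$
\Bigl|\int\theta(t)\phi-\int\theta(s)\phi_J(s)\Bigr|
=\Bigl|\int_s^t\!\!\int\theta\,(u-S_Ju)\cdot\nabla\phi_J\Bigr|
\leq K2^{-J}e^{J/2}\longrightarrow0.
$$
By dominated convergence, $\theta(t)\circ X(t,s,\cdot)=\theta(s)$. Since $I$ is
connected, there is $f_I\in L^1_{loc}$ with $\theta(t)=f_I\circ X(0,t,\cdot)$ for
almost all $t\in I$. Both sides are continuous in $t$ as distributions, so the
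identity holds on $\overline I$. Going through the intervals from left to right,
we get $f_I=\theta_0$ for each $I$.
\end{proof}

To remove the smallness condition, we repeat the truncation argument in an
energy space, where the large velocity drops out of the leading term. Writing
$\dt$ as a divergence adapts an idea of \cite{LLT}. Weighted energy estimates are
used for weak-strong uniqueness for the Navier--Stokes equations in \cite{LR}.

Let $\omega(x)=(1+|x|^2)^{-(N-1)/2}$, and denote by $\|\cdot\|$ the norm of
$H=L^2(\omega\,dx)$. We have $|\nabla\omega|\leq C\omega$. H\"older's inequality
gives $L^r\hookrightarrow H$ for $2\leq r<2N$, and so
$L^{N,\infty}\hookrightarrow H$. The Riesz transforms are bounded on $H$,
because $\omega$ is an $A_2$ weight \cite[Chapter~V]{S}. Finally, the H\"older
and Sobolev inequalities in Lorentz spaces \cite{O} give
$\|fg\|_{L^2}\leq C\|f\|_{L^{N,\infty}}\|\nabla g\|_{L^2}$ for $g\in H^1$.
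Taking $g=\omega^{1/2}w$, we get
\begin{equation}\label{hardy}
\|fw\|\leq C\|f\|_{L^{N,\infty}}\bigl(\|\nabla w\|+\|w\|\bigr).
\end{equation}

\begin{pro}\label{p:large}
If $c=c(N)$ is small enough, the solution $(\theta_1,u_1)$ of
Section~\ref{ss:reg} equals every solution $(\theta_2,u_2)$ in the class
\eqref{class3} with the same data.
\end{pro}

\begin{proof}
We argue on $[0,T]$ with $T=T_0$; by \eqref{bounds} and \eqref{uniform}, the
argument can then be iterated. By Lemma~\ref{l:flow}, both temperatures lie in
$L^\infty_T(L^{N,\infty})$. By \eqref{reg}, the function
$m(t)=1+\|u_1(t)\|_{L^\infty}+\|u_2(t)\|_{L^\infty}$ is integrable.

Let $v=S_Ju_1$. Define $\xi\in C([0,T];H)$ by solving, along the flow of $v$,
\begin{equation}\label{xi}
\partial_t\xi+v\cdot\nabla\xi-\xi\cdot\nabla v=-\theta_2\,\du-\dt\,(u_1-v),
\qquad\xi(0)=0.
\end{equation}
This is possible because the right-hand side is in $L^1_T(H)$. We have
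$\dv(v\cdot\nabla\xi-\xi\cdot\nabla v)=v\cdot\nabla\dv\xi$. In view of
\eqref{eqt}, $\dv\xi$ and $\dt$ thus solve the same transport equation with the
smooth field $v$ and zero datum. Hence $\dt=\dv\xi$.

With the convention $\dv(b\otimes w)=\sum_j\partial_j(b^jw)$, equation
\eqref{equ} becomes
$$
\partial_t\du-\Delta\du=\dv F-\nabla\pi,\qquad
F=\xi\otimes e_N-u_2\otimes\du-\du\otimes u_1,
$$
where $\pi=\Delta^{-1}\dv\dv F$. Therefore
$\|\pi\|+\|F\|\leq C(\|\xi\|+m\|\du\|)$. Moreover, products of velocities belong
to $L^2_T(L^{3N/4})$ by \eqref{reg}, so $F$ and $\pi$ are in $L^2_T(H)$. The
energy estimate for the heat equation, applied after mollification in $x$, shows
that $\du\in C([0,T];H)$, that $\nabla\du\in L^2_T(H)$, and that we may test the
equation with $\omega\,\du$. Since $\dv\du=0$, this gives
$$
\frac12\frac d{dt}\|\du\|^2+\|\nabla\du\|^2
\leq C\|\du\|\bigl(\|\nabla\du\|+\|F\|+\|\pi\|\bigr)
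+\Bigl|\int\omega\,F:\nabla\du\Bigr|.
$$
In the last integral, the first term of $F$ contributes at most
$\|\xi\|\,\|\nabla\du\|$. The second contributes
$\frac12\bigl|\int|\du|^2u_2\cdot\nabla\omega\bigr|\leq Cm\|\du\|^2$, because
$\dv u_2=0$. By \eqref{hardy} and \eqref{uniform}, the third contributes at most
$Cc(\|\nabla\du\|+\|\du\|)\|\nabla\du\|$. Setting
$E=(\|\du\|^2+\|\xi\|^2)^{1/2}$, we obtain for small $c$
$$
\frac d{dt}\|\du\|^2+\|\nabla\du\|^2\leq CmE^2.
$$
On the other hand, \eqref{xi} and \eqref{hardy} give
$$
\frac d{dt}\|\xi\|^2\leq\bigl(2\|\nabla v\|_{L^\infty}+Cm\bigr)\|\xi\|^2
+K\|\xi\|\bigl(\|\nabla\du\|+\|\du\|+\|u_1-v\|_{L^\infty}\bigr).
$$
Adding the two inequalities and absorbing $\|\nabla\du\|$,
$$
\frac d{dt}E^2\leq\bigl(2\|\nabla v\|_{L^\infty}+Km\bigr)E^2
+K\|u_1-v\|_{L^\infty}E,\qquad E(0)=0.
$$
Gronwall's lemma, Lemma~\ref{l:split} and \eqref{uniform} yield
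$E(t)\leq K2^{-J}e^{CcJ}$. If $Cc<\log2$, this tends to $0$ as $J\to\infty$.
Since $\du$ and $\dt=\dv\xi$ do not depend on $J$, both vanish.
\end{proof}

\end{document}
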